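\documentclass[12pt,journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Graphs with many edge-disjoint triangles\\ and few pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conlon, Fox, Sudakov and Zhao proved that an $n$-vertex graph with $o(n^2)$ pentagons can be made triangle-free by deleting $o(n^{3/2})$ edges. They left open whether the exponent $2$ is best possible, and showed that it cannot be raised to $2.442$. We construct graphs with $n^{3/2}$ edge-disjoint triangles and only $n^{41/18+o(1)}$ pentagons, where $41/18<2.278$. This narrows the gap but does not close it. The same construction shows that the exponent in the asymmetric removal lemma for triangles and pentagons is at least $49/9$, and that the Sidorenko exponent of the $r$-uniform loose pentagon is at least $5+8/(31r-44)$. All three results come from a Behrend-type set of integers with few solutions to non-convex equations in five variables, which is built from the octonionic Hopf map.
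\end{abstract}

\begin{IEEEkeywords}
removal lemma, invariant equation, Behrend construction, Sidorenko exponent.
\end{IEEEkeywords}

\section{Introduction}\label{sec_intro}

A \emph{pentagon} in a graph is a copy of the cycle $C_5$. An $r$-uniform hypergraph, or \emph{$r$-graph}, is \emph{linear} if any two of its edges share at most one vertex. Its \emph{shadow} is the graph in which two vertices are adjacent when they lie in a common edge, and its \emph{girth} is the length of its shortest Berge cycle.

The triangle removal lemma of Ruzsa and Szemer\'edi~\cite{RS} says that a graph with quadratically many edge-disjoint triangles has cubically many triangles. It gives no information about sparse graphs. Conlon, Fox, Sudakov and Zhao found a sparse counterpart in which pentagons are counted instead.

\begin{theorem}\label{thm_cfsz}
(See \cite{CFSZ}.) Every $n$-vertex graph with $o(n^2)$ pentagons can be made triangle-free by deleting $o(n^{3/2})$ edges.
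\end{theorem}

Let $\gamma$ be the infimum of all $c$ for which there is an infinite family of graphs, with $n$ vertices and $O(n^c)$ pentagons, that cannot be made triangle-free by deleting $o(n^{3/2})$ edges. Theorem~\ref{thm_cfsz} gives $\gamma\ge2$, and a random union of triangles gives $\gamma\le5/2$. Using sparsified tensor powers of a triangle, the authors of~\cite{CFSZ} proved that
\[
2\le\gamma\le2.442,
\]
and they left the following question open.

\begin{question}\label{q_main}
(See \cite{CFSZ}.) Is the exponent $2$ in Theorem~\ref{thm_cfsz} best possible? More generally, what is $\gamma$?
\end{question}

Theorem~\ref{thm_cfsz} is closely related to the fact, also proved in~\cite{CFSZ}, that an $r$-graph of girth at least six has $o(n^{3/2})$ edges when $r\ge3$. Conlon~\cite{Conlon} conjectures that there are $3$-graphs of girth six with $n^{3/2-o(1)}$ edges; see~\cite{HTT} for constructions from codes. Question~\ref{q_main} can be viewed as a counting form of this conjecture.

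The same question arises in dense graphs. Gishboliner, Shapira and Wigderson~\cite{GSW} proved an \emph{asymmetric removal lemma}: there is an absolute constant $C$ such that every large $n$-vertex graph with $\epsilon n^2$ edge-disjoint triangles has $\Omega(\epsilon^Cn^5)$ pentagons. Random graphs show that $C\ge5$, and tensor powers of a triangle show that $C\ge\log8.1/\log1.5=5.159\ldots$.

In this paper we improve both constructions. We do not determine $\gamma$, so the first part of Question~\ref{q_main} remains open. Our main result is the following.

\begin{theorem}\label{thm_main}
For every $\delta>0$ there is $\epsilon_0>0$ with the following property. Whenever $n^{-1/2}\le\epsilon\le\epsilon_0$, there is an $n$-vertex graph with at least $\epsilon n^2$ edge-disjoint triangles and at most $\epsilon^{49/9-\delta}n^5$ pentagons. In particular,
\[
\gamma\le\frac{41}{18}=2.277\ldots\qquad\text{and}\qquad C\ge\frac{49}{9}=5.444\ldots.
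\]
\end{theorem}

The construction works in every uniformity, and this gives a further application. For $r$-graphs $F$ and $H$, let $t_F(H)$ be the probability that a uniformly random map $V(F)\to V(H)$ is a homomorphism. Let $K_r^r$ be a single edge. Nie and Spiro~\cite{NS} studied the \emph{Sidorenko exponent}
\[
s(F)=\sup\{s:\ t_F(H)=t_{K_r^r}(H)^s>0\text{ for some $r$-graph }H\}.
\]
Let $C_5^r$ be the \emph{loose pentagon}, obtained from $C_5$ by adding $r-2$ new vertices to each edge. A theorem of Conlon, Lee and Sidorenko~\cite{CLS} gives $s(C_5^r)>5$ for $r\ge3$. Deng, Han, Nie and Spiro~\cite{DHNS} obtained the lower bound $5+1/(2r-3)$ conditionally on the existence of nearly extremal $r$-graphs of girth six. Our bound is smaller but unconditional.

\begin{theorem}\label{thm_sid}
For every $r\ge3$, we have $s(C_5^r)\ge5+\dfrac{8}{31r-44}$.
\end{theorem}

Both theorems follow from a result on linear equations. Call an equation
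\begin{equation}\label{eq_main}
c_1x_1+c_2x_2+c_3x_3+c_4x_4+c_5x_5=0
\end{equation}
\emph{$K$-admissible} if its coefficients are nonzero integers with $|c_i|\le K$ and $c_1+\cdots+c_5=0$.

\begin{theorem}\label{thm_set}
Fix $K\ge2$. For every sufficiently large $N$, there is a set $A\subset\{1,\ldots,N\}$ with $|A|\ge N^{13/31-o(1)}$ in which every $K$-admissible equation has at most $N^{26/31+o(1)}$ solutions.
\end{theorem}

For a set of this size the number of solutions is essentially as small as possible, since $x_1+x_2+x_3=x_4+2x_5$ always has at least $|A|^2$ solutions. A random set of the same size has about $N^{34/31}$.

The paper is organized as follows. Section~\ref{sec_pre} deduces Theorems~\ref{thm_main} and~\ref{thm_sid} from Theorem~\ref{thm_set}. Section~\ref{sec_not} introduces the Hopf map and outlines the construction, and Sections~\ref{sec_align} and~\ref{sec_final} prove Theorem~\ref{thm_set}. Section~\ref{sec_con} discusses what remains open.

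\section{Preliminaries and Main Results}\label{sec_pre}

We write $[n]=\{1,\ldots,n\}$, and $|x|$ denotes the Euclidean norm of a vector $x$. The parameters $K$ and $r$ are fixed, and asymptotic notation may depend on them. A \emph{closed $5$-walk} in a graph is a homomorphism from $C_5$ to it.

We pass from sets to hypergraphs by the construction of Ruzsa and Szemer\'edi~\cite{RS}.

\begin{lemma}\label{lem_rs}
Let $r\ge3$ and $A\subset[N]$, and put $q=5rN$. Suppose that every $(r-1)$-admissible equation has at most $W$ solutions in $A$. Then there is a linear $r$-graph with $rq$ vertices and $q|A|$ edges whose shadow has at most $r^5qW$ closed $5$-walks.
\end{lemma}
\begin{proof}
On the vertex set $[r]\times\Z_q$, take the edges
\[
\{(i,y+ia):i\in[r]\},\qquad y\in\Z_q,\ a\in A.
\]
If an edge contains $(i,v)$ and $(j,v')$ with $i\ne j$, then $(j-i)a\equiv v'-v\pmod q$. Since $q>rN$, this determines $a$, and hence $y$. So the $q|A|$ edges are distinct and the $r$-graph is linear.

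Let $(i_1,v_1),\ldots,(i_5,v_5)$ be a closed walk in the shadow, with indices modulo $5$. Then $i_{j+1}\ne i_j$, and $v_{j+1}-v_j\equiv(i_{j+1}-i_j)a_j$ for some $a_j\in A$. Therefore
\[
\sum_{j=1}^5(i_{j+1}-i_j)a_j\equiv0\pmod q.
\]
The left side has absolute value less than $q$, so it is zero. Thus $(a_1,\ldots,a_5)$ solves an $(r-1)$-admissible equation. The walk is determined by $(i_1,\ldots,i_5)$, by $v_1$ and by this solution.
\end{proof}

Apply Theorem~\ref{thm_set} with $K=r-1$ and $N=\lfloor v/(5r^2)\rfloor$. Lemma~\ref{lem_rs}, after adding isolated vertices, gives the following.

\begin{theorem}\label{thm_hyper}
Fix $r\ge3$. For every sufficiently large $v$, there is a linear $r$-graph with $v$ vertices and at least $v^{44/31-o(1)}$ edges whose shadow has at most $v^{57/31+o(1)}$ closed $5$-walks.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix $0<\eta<\min\{1,\delta/4\}$ and put $v=\lfloor\epsilon^{-31/18+\eta}\rfloor$. Here $o(1)$ refers to $\epsilon\to0$. Since $\epsilon\ge n^{-1/2}$, we have $v\le n$, and so $t=\lfloor n/v\rfloor\ge n/(2v)$.

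Take the shadow of the $3$-graph in Theorem~\ref{thm_hyper}. Replace each vertex by a copy of $\Z_t$ and each edge by a complete bipartite graph, and add isolated vertices to reach order $n$. Each triple becomes a copy of $K_{t,t,t}$, which contains the $t^2$ edge-disjoint triangles $(i,j,i+j)$. By linearity, different triples give edge-disjoint copies. Hence the number of edge-disjoint triangles is at least
\[
v^{44/31-o(1)}t^2=v^{-18/31-o(1)}n^2=\epsilon^{1-18\eta/31+o(1)}n^2\ge\epsilon n^2.
\]
Every pentagon projects to a closed $5$-walk in the shadow, and each such walk has $t^5$ lifts. So the number of pentagons is at most
\[
v^{57/31+o(1)}t^5\le v^{-98/31+o(1)}n^5=\epsilon^{49/9-98\eta/31-o(1)}n^5\le\epsilon^{49/9-\delta}n^5.
\]
Taking $\epsilon=n^{-1/2}$ gives $\gamma\le5-49/18=41/18$. Taking $\epsilon$ small and $n$ large gives $C\ge49/9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sid}]
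Let $H$ be the $r$-graph in Theorem~\ref{thm_hyper}. A homomorphism from $C_5^r$ to $H$ sends the five vertices of degree two to a closed $5$-walk in the shadow. By linearity, each such walk extends in exactly $((r-2)!)^5$ ways. There is at least one such walk, since the shadow contains a triangle. Thus
\[
t_{K_r^r}(H)\ge v^{44/31-r-o(1)}\qquad\text{and}\qquad 0<t_{C_5^r}(H)\le v^{57/31-5(r-1)+o(1)}.
\]
Letting $v\to\infty$, we obtain
\[
s(C_5^r)\ge\frac{5(r-1)-57/31}{r-44/31}=5+\frac8{31r-44}.\qedhere
\]
\end{proof}

It remains to prove Theorem~\ref{thm_set}. We use the following standard estimate, in which $r_k(j)$ is the number of $y\in\Z^k$ with $|y|^2=j$.

\begin{lemma}\label{lem_squares}
For fixed $k\ge2$ and $0\le j\le J$, we have $r_k(j)\le(2\sqrt j+1)^{k-2}J^{o(1)}$ as $J\to\infty$.
\end{lemma}
\begin{proof}
Fix $k-2$ coordinates. For $i\ge1$, the number $r_2(i)$ is at most four times the number of divisors of $i$, and $r_2(0)=1$. The divisor bound completes the proof.
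\end{proof}

\section{Notations and Outline}\label{sec_not}

\subsection{The Hopf map and aligned vectors}

Multiplication of octonions is a bilinear map $\R^8\times\R^8\to\R^8$, written $(u,w)\mapsto uw$, which sends $\Z^8\times\Z^8$ into $\Z^8$ and satisfies
\begin{equation}\label{eq_norm}
|uw|=|u|\,|w|.
\end{equation}
This is the classical eight-square identity; see~\cite{Baez}. We need no other property of the octonions. The \emph{Hopf map} $h:\R^{16}\to\R^9$ is
\[
h(u,w)=\bigl(|u|^2-|w|^2,\ 2uw\bigr).
\]
Its nine coordinates are quadratic forms with integer coefficients. By \eqref{eq_norm},
\begin{equation}\label{eq_hopf}
|h(x)|=|x|^2\qquad\text{for all }x\in\R^{16}.
\end{equation}

\begin{definition}
Two vectors $x,y\in\R^{16}$ are \emph{aligned} if $h(x)$ and $h(y)$ lie on a common ray $\R_{\ge0}z$, where $z\ne0$. In particular, the zero vector is aligned with every vector.
\end{definition}

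\subsection{Types and reduced variables}

After changing all signs and reordering the variables, an admissible equation has one of two \emph{types}. It has type $(4,1)$ if $c_1,\ldots,c_4>0>c_5$, and type $(3,2)$ if $c_1,c_2,c_3>0>c_4,c_5$. We always use this normalization.

For an equation of type $(3,2)$, put $\sigma=c_1+c_2+c_3=-c_4-c_5$ and define the positive numbers
\[
\alpha_1=\frac{c_1c_2}{c_1+c_2},\qquad \alpha_2=\frac{c_3}{\sigma(c_1+c_2)},\qquad \alpha_3=\frac{c_4c_5}{\sigma}.
\]
The \emph{reduced variables} of a solution $(x_1,\ldots,x_5)$ in a real vector space are
\[
p_1=x_1-x_2,\qquad p_2=c_1x_1+c_2x_2-(c_1+c_2)x_3,\qquad p_3=x_4-x_5.
\]
The \emph{dimension} of a solution is the dimension of the affine hull of $x_1,\ldots,x_5$.

\begin{lemma}\label{lem_reduce}
Let $(x_1,\ldots,x_5)$ solve an equation of type $(3,2)$.
\begin{itemize}
\item[(1)] The solution is determined by $x_1,p_1,p_2,p_3$. Its dimension is the rank of $\{p_1,p_2,p_3\}$.
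\item[(2)] Every quadratic form $f$ satisfies
\[
\sum_{i=1}^5c_if(x_i)=\alpha_1f(p_1)+\alpha_2f(p_2)-\alpha_3f(p_3).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Put $d_i=x_i-x_1$. Each $p_j$ is a linear combination of the $d_i$. Conversely,
\[
d_2=-p_1,\quad (c_1+c_2)d_3=-c_2p_1-p_2,\quad \sigma d_5=c_2d_2+c_3d_3+c_4p_3,\quad d_4=d_5+p_3.
\]
This proves (1).

For $a,b>0$, expanding gives
\[
af(x)+bf(y)=(a+b)f\Bigl(\frac{ax+by}{a+b}\Bigr)+\frac{ab}{a+b}f(x-y).
\]
Let $\bar x=(c_1x_1+c_2x_2+c_3x_3)/\sigma=-(c_4x_4+c_5x_5)/\sigma$. Applying the identity twice to $x_1,x_2,x_3$ and once to $x_4,x_5$, we get
\begin{align*}
c_1f(x_1)+c_2f(x_2)+c_3f(x_3)&=\sigma f(\bar x)+\alpha_1f(p_1)+\alpha_2f(p_2),\\
-c_4f(x_4)-c_5f(x_5)&=\sigma f(\bar x)+\alpha_3f(p_3).
\end{align*}
Subtracting proves (2).
\end{proof}

\subsection{An outline of the proof of Theorem~\ref{thm_set}}

We start from Behrend's idea of taking lattice points on a sphere~\cite{Behrend}. By strict convexity, equations of type $(4,1)$ then have only constant solutions; see Ruzsa~\cite{Ruzsa93}. The sphere alone does not control equations of type $(3,2)$, because $\sum c_i|x_i|^2$ takes both signs on their solutions.

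To handle these, we cut each point into blocks of $16$ coordinates and append the value of $h$ on each block. Appending a quadratic function is a classical way to construct Sidon sets~\cite{ET} and sets avoiding other equations in four variables~\cite{Ruzsa93}. The advantage of the Hopf map is that its nine coordinates force $\sum c_i|x_i|^2\ge0$ on each block. A single sphere condition then forces equality on all blocks at once. Section~\ref{sec_align} describes and counts the cases of equality.

In Section~\ref{sec_final} we restrict to a random coset of a sublattice. This shrinks the set and the space it occupies by the same factor, and brings the number of solutions down to about the square of the size of the set. Finally, we move to the integers by a random homomorphism, as in Ruzsa's modelling argument~\cite{Ruzsa92}.

\section{The Alignment Lemma}\label{sec_align}

\begin{lemma}\label{lem_align}
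(Alignment lemma.) Consider an equation of type $(3,2)$. Suppose that $x_1,\ldots,x_5\in\R^{16}$ satisfy
\[
\sum_{i=1}^5c_ix_i=0\qquad\text{and}\qquad\sum_{i=1}^5c_ih(x_i)=0.
\]
Then
\begin{equation}\label{eq_three}
\alpha_3h(p_3)=\alpha_1h(p_1)+\alpha_2h(p_2),
\end{equation}
and $\sum_ic_i|x_i|^2\ge0$. If this sum is zero, then $p_1,p_2,p_3$ are pairwise aligned.
\end{lemma}
\begin{proof}
Applying Lemma~\ref{lem_reduce}(2) to each coordinate of $h$ gives \eqref{eq_three}. Now apply it to $f(x)=|x|^2$. By \eqref{eq_hopf} and \eqref{eq_three},
\[
\sum_{i=1}^5c_i|x_i|^2=|\alpha_1h(p_1)|+|\alpha_2h(p_2)|-|\alpha_1h(p_1)+\alpha_2h(p_2)|.
\]
This is nonnegative by the triangle inequality. If it is zero, then $h(p_1)$ and $h(p_2)$ lie on a common ray, and by \eqref{eq_three} so does $h(p_3)$.
\end{proof}

To count aligned pairs, we first recall the structure of the preimage of a ray.

\begin{lemma}\label{lem_line}
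For every nonzero $z\in\R^9$, the set $E_z=\{x\in\R^{16}:h(x)\in\R_{\ge0}z\}$ is a linear subspace of dimension at most $8$.
\end{lemma}
\begin{proof}
By \eqref{eq_hopf} and the Cauchy--Schwarz inequality, the quadratic form
\[
x\longmapsto|z|\,|x|^2-\langle z,h(x)\rangle
\]
is positive semidefinite and vanishes exactly on $E_z$. Hence $E_z$ is its kernel, which is a subspace.

The subspaces $\R^8\times\{0\}$ and $\{0\}\times\R^8$ are mapped by $h$ onto two opposite rays. At least one of these rays differs from $\R_{\ge0}z$. The corresponding $8$-dimensional subspace meets $E_z$ only in $0$, so $\dim E_z\le8$.
\end{proof}

\begin{lemma}\label{lem_count}
Let $B_R=\{x\in\Z^{16}:|x|\le R\}$. The following hold as $R\to\infty$.
\begin{itemize}
\item[(1)] Uniformly in $y\in\R^9$, at most $R^{6+o(1)}$ vectors $x\in B_R$ satisfy $h(x)=y$.
\item[(2)] There are at most $R^{16+o(1)}$ aligned pairs in $B_R\times B_R$.
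\end{itemize}
\end{lemma}
\begin{proof}
(1) Write $x=(u,w)$. The value $h(x)$ determines $|u|^2-|w|^2$ and, by \eqref{eq_hopf}, also $|u|^2+|w|^2$. So it determines $|u|$ and $|w|$. If $|u|>0$, then Lemma~\ref{lem_squares} leaves at most $R^{6+o(1)}$ choices for $u$. Each choice determines $w$, because $w\mapsto uw$ is injective by \eqref{eq_norm}. If $u=0$, then there are at most $R^{6+o(1)}$ choices for $w$.

(2) There are $O(R^{16})$ pairs that contain the zero vector. Let $(x,x')$ be any other aligned pair, and let $z$ be the primitive integer vector on the ray through $h(x)$. Then $x,x'\in E_z$, and $h(x)=gz$ for a positive integer $g$. Put
\[
H=|z|=|x|^2/g.
\]
The number $H$ is rational and its square is an integer. So $H$ is an integer, and $1\le H\le R^2$.

If $y\in E_z$ is a nonzero integer vector, then $h(y)$ is a positive integer multiple of $z$. Hence $|y|^2=|h(y)|\ge H$. Since $E_z$ is a subspace, its integer points are at pairwise distance at least $\sqrt H$. By Lemma~\ref{lem_line} and a comparison of volumes inside $E_z$,
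\[
|E_z\cap B_R|\le\Bigl(1+\frac{2R}{\sqrt H}\Bigr)^8\le\Bigl(\frac{3R}{\sqrt H}\Bigr)^8.
\]
For a given $H$, Lemma~\ref{lem_squares} bounds the number of choices of $z$ by $r_9(H^2)\le H^7R^{o(1)}$. The number of aligned pairs of nonzero vectors is therefore at most
\[
\sum_{1\le H\le R^2}H^7R^{o(1)}\Bigl(\frac{3R}{\sqrt H}\Bigr)^{16}
=R^{16+o(1)}\sum_{1\le H\le R^2}\frac1H=R^{16+o(1)}.\qedhere
\]
\end{proof}

\section{From Blocks to Sets of Integers}\label{sec_final}

In this section we prove Theorem~\ref{thm_set}. All asymptotics refer to $N\to\infty$. Put
\[
L=\lceil\log N\rceil,\qquad M=\frac{(11KL)^{16}(161KL^2)^9}{L^3}.
\]
Let $m$ be the largest integer with $20M^m\le N$, and put $T=L^m$. Since $M=\Theta(L^{31})$, we have
\begin{equation}\label{eq_T}
m\to\infty,\qquad T=N^{1/31-o(1)}.
\end{equation}
Note that $m$, $L$ and the $m$th power of any positive constant are all $T^{o(1)}$.

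Write $x\in[L]^{16m}$ as $(x^{(1)},\ldots,x^{(m)})$ with blocks $x^{(j)}\in[L]^{16}$, and define
\[
\Phi(x)=\bigl(x,\ h(x^{(1)}),\ldots,h(x^{(m)})\bigr)\in\Z^{16m}\times\Z^{9m}.
\]
By \eqref{eq_hopf}, the last $9m$ coordinates have absolute value at most $16L^2$. The function $|x|^2$ takes at most $16mL^2$ values on $[L]^{16m}$. Let $S$ be a largest set on which it is constant. Then
\begin{equation}\label{eq_S}
T^{16}\ge|S|\ge\frac{T^{16}}{16mL^2}=T^{16-o(1)}.
\end{equation}
A \emph{lifted solution} of \eqref{eq_main} is a quintuple $(x_1,\ldots,x_5)\in S^5$ with $\sum_ic_i\Phi(x_i)=0$. In particular it solves \eqref{eq_main} in $\R^{16m}$, and its dimension is taken in that space.

\begin{lemma}\label{lem_lifted}
Every $K$-admissible equation has at most $T^{38+o(1)}$ lifted solutions. All of them have dimension at most $3$, and at most $T^{32+o(1)}$ of them have dimension at most $2$.
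\end{lemma}
\begin{proof}
For type $(4,1)$, the point $x_5$ is a convex combination of $x_1,\ldots,x_4$ with positive weights. All five points lie on a sphere, so they are equal, and the bounds follow from \eqref{eq_S}.

Now consider type $(3,2)$. Since $|x|^2$ is constant on $S$ and $\sum_ic_i=0$, a lifted solution satisfies
\[
\sum_{j=1}^m\ \sum_{i=1}^5c_i\bigl|x_i^{(j)}\bigr|^2=0.
\]
By Lemma~\ref{lem_align}, each inner sum is nonnegative, and hence zero. Thus, for every $j$, the blocks $p_1^{(j)},p_2^{(j)},p_3^{(j)}$ are pairwise aligned and satisfy \eqref{eq_three}. They belong to $B_R$ with $R=16KL$, since $|x_i^{(j)}|\le4L$.

By Lemma~\ref{lem_reduce}(1), the dimension is at most $3$, and it suffices to count the tuples $(x_1,p_1,p_2,p_3)$. There are at most $T^{16}$ choices for $x_1$. Applying Lemma~\ref{lem_count}(2) in each block gives at most $R^{(16+o(1))m}=T^{16+o(1)}$ choices for $(p_1,p_2)$. These determine every $h(p_3^{(j)})$ by \eqref{eq_three}, so Lemma~\ref{lem_count}(1) leaves at most $T^{6+o(1)}$ choices for $p_3$. The total is at most $T^{38+o(1)}$.

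If the dimension is at most $2$, then one of $p_1,p_2,p_3$ lies in the span of the other two. These two are aligned in each block, so they can be chosen in at most $T^{16+o(1)}$ ways. Their span projects injectively onto some set of at most two coordinates. Hence it contains at most $(2R+1)^2=T^{o(1)}$ candidates for the remaining vector. Including the choice of $x_1$ gives $T^{32+o(1)}$.
\end{proof}

Next we pass to a subset of $S$.

\begin{lemma}\label{lem_thin}
For large $N$, there are sets $S'\subset S$ and $D\subset\Z^{25m}\setminus\{0\}$ with the following properties.
\begin{itemize}
\item[(1)] $|S'|\ge T^{13-o(1)}$.
\item[(2)] Every $K$-admissible equation has at most $T^{26+o(1)}$ lifted solutions with all entries in $S'$.
\item[(3)] $|D|<N/2$, and every coordinate of a vector in $D$ has absolute value at most $80KL^2$.
\item[(4)] $D$ contains every nonzero vector of the form $\Phi(x_1)-\Phi(x_2)$ or $\sum_{i=1}^5c_i\Phi(x_i)$, where $x_1,\ldots,x_5\in S'$ and the $c_i$ are the coefficients of a $K$-admissible equation.
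\end{itemize}
\end{lemma}
\begin{proof}
Choose a prime $Q$ with $T^3\le Q\le2T^3$. As $m\to\infty$, we may assume that $Q>\max\{6L^3,5KL\}$. Choose a homomorphism $\lambda:\Z^{16m}\to\F_Q$ and an element $b\in\F_Q$ uniformly and independently. Define
\begin{align*}
S'&=\{x\in S:\lambda(x)=b\},\\
D&=\{(y,y')\in\Z^{16m}\times\Z^{9m}:\ \|y\|_\infty\le5KL,\ \|y'\|_\infty\le80KL^2,\ \lambda(y)=0\}\setminus\{0\}.
\end{align*}
Property (4) always holds, because $\lambda$ is constant on $S'$ and the coefficients in each expression sum to zero.

Consider $k+1$ affinely independent points of $S$, where $1\le k\le3$. The matrix of their differences from the first point has a nonzero $k\times k$ minor, of absolute value at most $6L^3<Q$. So the points remain affinely independent modulo $Q$, and they all belong to $S'$ with probability exactly $Q^{-k-1}$. A single point belongs to $S'$ with probability $Q^{-1}$.

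In particular, the events $x\in S'$ are pairwise independent. By \eqref{eq_S}, the mean of $|S'|$ is $|S|/Q=T^{13-o(1)}$. Chebyshev's inequality shows that $|S'|$ is at least half its mean with probability $1-o(1)$. This gives (1).

We split the lifted solutions of a given equation into those of dimension $3$, those of dimension $1$ or $2$, and the constant ones. By Lemma~\ref{lem_lifted}, the expected number with all entries in $S'$ is at most
\[
T^{38+o(1)}Q^{-4}+T^{32+o(1)}Q^{-2}+T^{16}Q^{-1}=T^{26+o(1)}.
\]
There are at most $(2K)^5$ equations. By Markov's inequality applied to the total count, (2) holds with probability at least $3/4$.

Finally, a nonzero $y$ with $\|y\|_\infty\le5KL$ satisfies $\lambda(y)=0$ with probability $1/Q$. Hence
\[
\mathbb E|D|\le\Bigl(1+\frac{(11KL)^{16m}}{Q}\Bigr)(161KL^2)^{9m}\le2M^m.
\]
So $|D|\le8M^m<N/2$ with probability at least $3/4$. For large $N$, all four properties hold together with positive probability.
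\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_set}]
Take $S'$ and $D$ from Lemma~\ref{lem_thin}, and choose a prime $P$ with $N/2<P\le N$. For large $N$ we have $P>80KL^2$, so every vector of $D$ is nonzero modulo $P$. A uniformly random homomorphism $\Z^{25m}\to\F_P$ therefore vanishes on $|D|/P<1$ vectors of $D$ on average. Fix a homomorphism $\psi$ that vanishes on none of them.

For $x\in S'$, let $a(x)\in[P]$ represent $\psi(\Phi(x))$, and put $A=\{a(x):x\in S'\}\subset[N]$. By Lemma~\ref{lem_thin}(4), the map $x\mapsto a(x)$ is injective. Thus \eqref{eq_T} gives
\[
|A|=|S'|\ge T^{13-o(1)}=N^{13/31-o(1)}.
\]
Suppose that $a(x_1),\ldots,a(x_5)$ solve a $K$-admissible equation. Then $\psi$ vanishes on $\sum_ic_i\Phi(x_i)$, which lies in $D\cup\{0\}$ and must therefore be zero. So $(x_1,\ldots,x_5)$ is a lifted solution with entries in $S'$. By Lemma~\ref{lem_thin}(2), there are at most $T^{26+o(1)}=N^{26/31+o(1)}$ of these.
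\end{proof}

\section{Concluding Remarks}\label{sec_con}

Together with Theorem~\ref{thm_cfsz}, our construction shows that $2\le\gamma\le41/18$. Its only algebraic input is the eight-square identity \eqref{eq_norm}. By Hurwitz's theorem (see~\cite{Baez}), a bilinear product on $\R^d$ satisfying \eqref{eq_norm} exists only for $d\in\{1,2,4,8\}$. So the bound cannot be improved simply by using a larger algebra.

By the reductions in Section~\ref{sec_pre}, a positive answer to the following problem would give $\gamma=2$. It would also make the bound $s(C_5^r)\ge5+1/(2r-3)$ of~\cite{DHNS} unconditional.

\begin{problem}
For fixed $K$, is there a set $A\subset[N]$ of size $N^{1/2-o(1)}$ in which every $K$-admissible equation has at most $N^{1+o(1)}$ solutions?
\end{problem}

The hypergraphs in Theorem~\ref{thm_hyper} have, up to a factor $v^{o(1)}$, no more closed $5$-walks than a regular hypergraph of girth six with the same number of edges. However, our argument only counts short cycles and does not remove them. This leaves a natural intermediate step towards the conjecture in~\cite{Conlon}.

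\begin{problem}
Are there $3$-graphs of girth six with $n$ vertices and $n^{44/31-o(1)}$ edges?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Baez}
J.~C. Baez, ``The octonions,'' \emph{Bull. Amer. Math. Soc.}, vol.~39, pp.~145--205, 2002.

\bibitem{Behrend}
F.~A. Behrend, ``On sets of integers which contain no three terms in arithmetical progression,'' \emph{Proc. Nat. Acad. Sci. USA}, vol.~32, pp.~331--332, 1946.

\bibitem{Conlon}
D.~Conlon, ``Combinatorial theorems relative to sparse sets,'' arXiv:2608.01525, 2026.

\bibitem{CFSZ}
D.~Conlon, J.~Fox, B.~Sudakov, and Y.~Zhao, ``The regularity method for graphs with few 4-cycles,'' \emph{J. London Math. Soc.}, vol.~104, pp.~2376--2401, 2021.

\bibitem{CLS}
D.~Conlon, J.~Lee, and A.~Sidorenko, ``Extremal numbers and Sidorenko's conjecture,'' \emph{Int. Math. Res. Not.}, 2024.

\bibitem{DHNS}
L.~Deng, J.~Han, J.~Nie, and S.~Spiro, ``Supersaturation of odd linear cycles,'' preprint, 2025.

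\bibitem{ET}
P.~Erd\H{o}s and P.~Tur\'an, ``On a problem of Sidon in additive number theory, and on some related problems,'' \emph{J. London Math. Soc.}, vol.~16, pp.~212--215, 1941.

\bibitem{GSW}
L.~Gishboliner, A.~Shapira, and Y.~Wigderson, ``An efficient asymmetric removal lemma and its limitations,'' \emph{Forum Math. Sigma}, vol.~13, 2025.

\bibitem{HTT}
K.~Haymaker, M.~Tait, and C.~Timmons, ``Hypergraphs of girth 5 and 6 and coding theory,'' preprint, 2024.

\bibitem{NS}
J.~Nie and S.~Spiro, ``Sidorenko hypergraphs and random Tur\'an numbers,'' preprint, 2023.

\bibitem{Ruzsa92}
I.~Z. Ruzsa, ``Arithmetical progressions and the number of sums,'' \emph{Period. Math. Hungar.}, vol.~25, pp.~105--111, 1992.

\bibitem{Ruzsa93}
I.~Z. Ruzsa, ``Solving a linear equation in a set of integers I,'' \emph{Acta Arith.}, vol.~65, pp.~259--282, 1993.

\bibitem{RS}
I.~Z. Ruzsa and E.~Szemer\'edi, ``Triple systems with no six points carrying three triangles,'' in \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai, vol.~18, 1978, pp.~939--945.

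\end{thebibliography}

\end{document}
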